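\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CL}{\mathsf{CL}}
\newcommand{\SCL}{\mathsf{SearchCL}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\LOSSY}{\mathsf{LOSSY}}
\newcommand{\upd}{\mathsf{UNPRED}}
\newcommand{\lossy}{\mathsf{LossyCoding}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\zo}{\{0,1\}}

\title{The Limits of Unpredictability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catalytic logspace reduces to two derandomization problems. One is $\lossy$, which asks for a string that a given compressor and decompressor fail to reproduce. The other is $\upd$, which asks for a distribution that fools a given list of middle-bit predictors. Agarwala and Dorfman showed that
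\[\SCL \leq_{\Pt} \upd \leq_{\Pt} \lossy,\]
and that the first reduction is nearly an equivalence. We show that the second has an exponential black-box gap.

Every adaptive black-box reduction from $\lossy$ on $n$ bits to $\upd$ has cost $2^{\Omega(n)}$. Consequently, a catalytic algorithm for black-box $\lossy$ needs $\Omega(n)$ work space unless its catalytic tape is exponentially long. The same holds for applying a black-box permutation in place, even when the inverse is available.

Our main theorem is an oracle relative to which
\[\upd \in \FP, \qquad \SCL = \FP, \qquad \LOSSY = \ZPP = \EXP.\]
In this world catalytic logspace equals polynomial time, while zero-error randomness is as powerful as it can be. Hence no relativizing argument can derive even $\ZPP \neq \EXP$ from $\CL \subseteq \Pt$, or from a polynomial-time algorithm for $\upd$.
\end{abstract}

\section{Introduction}

In this work, we ask how much derandomization is contained in the conjecture $\CL \subseteq \Pt$.

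Two total search problems bound catalytic logspace from above. In $\lossy$, introduced by Korten~\cite{Kor22}, we are given a compressor $C:\zo^n \to \zo^{n-1}$ and a decompressor $D:\zo^{n-1}\to\zo^n$. We must find $z$ with $D(C(z))\neq z$. In $\upd$, introduced by Agarwala and Dorfman~\cite{AD26}, we are given middle-bit predictors, each of which guesses one bit of a string from all the other bits. We must find a multiset of strings on which no predictor does noticeably better than chance. A random guess solves either problem with constant probability, and neither is known to be in $\FP$.

\subsection{Catalytic Computation}

A catalytic machine has a short work tape and a long catalytic tape. The latter starts with arbitrary contents and must be restored at the end. Buhrman, Cleve, Kouck\'y, Loff, and Speelman~\cite{BCKLS14} defined this model and proved $\mathsf{TC}^1\subseteq\CL\subseteq\ZPP$. The central open question about it is the following.

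\begin{problem}[\cite{Kou16,Mer23}]\label{prob:clp}
Is $\CL\subseteq\Pt$?
\end{problem}

Cook, Li, Mertz, and Pyne~\cite{CLMP25} improved the upper bound to $\LOSSY$, the class of languages that reduce to $\lossy$. Agarwala and Dorfman~\cite{AD26} then placed $\upd$ between $\SCL$ and $\lossy$. They also showed that $\upd$ is in $\SCL$ whenever the predictors can be evaluated catalytically. They point out that no such statement is known for $\lossy$, even under the assumption $\Pt\subseteq\CL$. This leaves two related questions.

\begin{problem}\label{prob:main}
Does $\lossy$ reduce to $\upd$? If $\Pt\subseteq\CL$, must $\lossy$ be in $\SCL$?
\end{problem}

The answers determine what kind of problem Problem~\ref{prob:clp} is. If they are positive, then its search version is essentially the task of derandomizing $\lossy$, and $\upd$ is a reformulation of that task.

The compress-or-random method~\cite{Pyn24,CLMP25} comes close to giving positive answers. Read a string $z$ from the catalytic tape. If $D(C(z))\neq z$, we have a solution. Otherwise $C(z)$ is a shorter description of $z$, and writing it over $z$ would free one bit. The only missing step is to do this overwriting without scratch space. Since the inverse map $D$ is supplied, this step may look like a technicality. We prove that no black-box method can carry it out, and that no other black-box method can replace it.

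\subsection{Our Results}

All of our theorems concern oracle models. We do not resolve Problem~\ref{prob:clp}, and we give no algorithm for $\upd$ in the unrelativized world.

\subsubsection{$\lossy$ Does Not Reduce to $\upd$}

Our first result allows a reduction to be adaptive and computationally unbounded, and to build predictors that query $C$ and $D$. Its cost bounds the number of queries and the parameters of the instances it creates (Definition~\ref{def:bb}).

\begin{theorem}[Theorem~\ref{thm:bb}]\label{intro:bb}
Every deterministic black-box reduction from $\lossy$ on $n$ bits to $\upd$ has cost greater than $2^{n/10-1}$.
\end{theorem}

Agarwala and Dorfman showed that black-box $\upd$ has no efficient deterministic algorithm. Together, the two results place $\upd$ strictly between deterministic computation and $\lossy$ in the black-box setting.

\subsubsection{Compress-or-Random Cannot Be Made Black-Box}

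With $O(n)$ work space, $\lossy$ is solved by exhaustive search. A catalytic tape of subexponential length saves at most a constant factor.

\begin{theorem}[Theorem~\ref{thm:catlb} and Corollary~\ref{cor:inplace}]\label{intro:cat}
A catalytic machine with work space $s$ and catalytic space $c$ must have $s+\log c=\Omega(n)$ if it performs either of the following tasks.
\begin{enumerate}
\item Solving $\lossy$ on $n$ bits, given oracles for $C$ and $D$.
\item Replacing $z\in\zo^n$ by $\pi(z)$ in place, given oracles for a permutation $\pi$ and for $\pi^{-1}$.
\end{enumerate}
\end{theorem}

\subsubsection{$\CL=\Pt$ Is Consistent with $\ZPP=\EXP$}

Our main theorem builds a single world in which $\upd$ is easy and $\lossy$ is as hard as possible. The predictors in this world may call the oracle, and hence may use the $\upd$ algorithm itself as a subroutine.

\begin{theorem}[Theorem~\ref{thm:oracle}]\label{intro:oracle}
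There is an oracle relative to which $\upd\in\FP$, $\SCL=\FP$, and
\[\CL=\Pt\ \subsetneq\ \LOSSY=\ZPP=\EXP.\]
\end{theorem}

Both questions of Problem~\ref{prob:main} have negative answers relative to this oracle. Moreover, $\EXP\subseteq\Pt/\mathrm{poly}$ holds there, so the hardness assumptions that are ordinarily used to conclude $\CL\subseteq\Pt$~\cite{IW97} are false. Thus no relativizing reduction shows that solving $\upd$ requires circuit lower bounds for $\EXP$, or a subexponential simulation of $\ZPP$.

\subsection{Comparison with Past Work}

\begin{itemize}
\item Cook, Ghentiyala, Mertz, Pyne, and Sheffield~\cite{CGMPS25} constructed an oracle with $\CL=\EXP$, and Agarwala and Dorfman~\cite{AD26} proved query lower bounds for $\upd$. These results say that a \emph{proof} of $\CL\subseteq\Pt$ cannot relativize. Ours concerns the \emph{consequences} of such a proof, and leaves their barriers intact. In the oracle of~\cite{CGMPS25} the classes $\CL$, $\LOSSY$ and $\ZPP$ coincide. To our knowledge, ours is the first to give $\CL=\Pt\neq\LOSSY$.

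\item The same authors~\cite{CGMPS25} put $\lossy$ in $\SCL$ for circuits of small width and depth. Theorem~\ref{intro:cat} shows that such a result has to use the structure of the circuits. They also showed that one-way permutations cannot be computed in place. That obstruction disappears when the inverse is given, whereas ours does not.

\item Fleming et al.~\cite{FGJ26} study total search problems with zero-error algorithms and reduce many of them to $\lossy$. Theorem~\ref{intro:bb} exhibits a natural problem of this kind that is strictly easier than $\lossy$ and is still hard for deterministic algorithms.
\end{itemize}

We borrow several ideas. Answering queries from a partial matching is a classical adversary strategy for pigeonhole principles~\cite{PW85,BCEIP98}. Sampling the matching lazily and bounding the chance of a collision is the method of the switching lemma in cryptography~\cite{BR06}. Storing the answers of $\EXP$ at places where $\EXP$ has not looked goes back to Heller~\cite{Hel84}. Lemma~\ref{lem:cat} restates the reduction from $\SCL$ to $\upd$ of~\cite{AD26}, which builds on~\cite{CLMP25}. We include a direct proof so that the reader can see that it relativizes. Our new ingredient is Lemma~\ref{lem:key}: a lazily sampled matching gives middle-bit predictors no advantage, although it makes every string appear compressible.

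\subsection{Future Directions and Open Problems}

The inclusion $\mathsf{TC}^1\subseteq\CL$ is proved algebraically, and our lower bounds do not cover algebraic access in the sense of~\cite{AW09}.

\begin{problem}
Does Theorem~\ref{intro:bb} hold when the reduction may query low-degree extensions of $C$ and $D$?
\end{problem}

\begin{problem}
Is $\lossy$ in $\SCL$ when $C$ and $D$ are given as $\mathsf{NC}^1$ circuits?
\end{problem}

\subsection{Proof Overview}

\paragraph{A World in Which Everything Compresses.}
An adversary can pretend that $C$ is a bijection with inverse $D$. Whenever a new string is queried, it matches that string to a random string on the other side. The pretence survives exponentially many queries. The difficulty is that the adversary must also return valid solutions to $\upd$ instances. These are normally obtained by random guessing, and random guessing also solves $\lossy$.

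Our adversary does guess at random. It then evaluates every predictor on the guess while keeping up the pretence. We must show that the guess is valid in these evaluations.

\paragraph{Why Predictors Gain Nothing.}
A fixed predictor succeeds on exactly half of all strings. In a lazy world, however, a predictor is not a fixed function, since its answers depend on earlier queries. We remove this dependence by fixing two independent random tables, one for forward queries and one for backward queries. We then run each evaluation \emph{alone} against these tables. For fixed tables, a predictor run alone is a fixed function.

Two runs can disagree only if a value drawn by one of them hits a string that the other found by a different route. This is exponentially unlikely. So the separate runs fit together into one matching, and the true evaluations agree with them.

\paragraph{The Oracle.}
We simulate an $\EXP$-complete problem in the lazy world, with enough room that the simulation never finds an incompressible string. Afterwards we store its answers at all the incompressible strings. The oracle also contains a solution to every $\upd$ instance, drawn and checked when it is first requested. Checking one solution may require others, and padding keeps the total cost under control.

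\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:lazy} proves the main lemma. Sections~\ref{sec:bb}, \ref{sec:cat} and~\ref{sec:oracle} prove Theorems~\ref{intro:bb}, \ref{intro:cat} and~\ref{intro:oracle} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $\circ$ denotes concatenation. For a string $s$, we write $s_{-i}$ for $s$ with its $i$th bit deleted and $s^{\oplus i}$ for $s$ with that bit flipped. We use Hoeffding's inequality~\cite{Hoe63} in the following form: $k$ fair coin flips give at least $(1/2+\epsilon)k$ heads with probability at most $e^{-2\epsilon^2k}$.

\subsection{Predictors, $\upd$, and $\lossy$}

A \emph{middle-bit predictor} over $\zo^d$ at index $i$ is a function $P:\zo^{d-1}\to\zo$. It \emph{succeeds} on $s$ if $P(s_{-i})=s_i$. It succeeds on exactly one of $s$ and $s^{\oplus i}$, and therefore on exactly half of $\zo^d$.

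\begin{definition}[$\upd$~\cite{AD26}]
An instance consists of predictors $P_1,\dots,P_m$ over $\zo^d$, given as circuits, their indices $\ind_1,\dots,\ind_m$, and $\epsilon>0$. The integers $d$ and $1/\epsilon$ are written in unary. A solution is a non-empty multiset $S$ of strings in $\zo^d$ such that every $P_i$ succeeds on fewer than $(1/2+\epsilon)|S|$ of its elements.
\end{definition}

\begin{definition}[$\lossy$~\cite{Kor22}]
An instance consists of $C:\zo^n\to\zo^{n-1}$ and $D:\zo^{n-1}\to\zo^n$. A solution is a string $z$ with $D(C(z))\neq z$. The class $\LOSSY$ consists of the languages that reduce in polynomial time to $\lossy$ with $C$ and $D$ given as circuits. The reduction must be correct for every solution it is handed.
\end{definition}

At least half of all strings are solutions, and solutions can be recognized. Hence $\LOSSY\subseteq\ZPP$.

\subsection{Catalytic Computation}

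A catalytic machine has a read-only input tape, a write-only output tape, a work tape of length $s$, and a catalytic tape of length $c$. For every initial content $\tau$ of the catalytic tape, it must halt with a correct output and with $\tau$ on that tape. The classes $\CL$ and $\SCL$ consist of the decision and search problems solved with logarithmic $s$ and polynomial $c$. In a search problem, the output may depend on $\tau$.

Fix an input. A \emph{configuration} is a pair $(\tau,\sigma)\in\zo^c\times\Sigma$. Here $\tau$ is the current catalytic tape, and $\sigma$ records the work tape, the control state, and the positions of the input, work and catalytic heads. We write $W=|\Sigma|$, so that $W\geq c$. One step changes at most one bit of $\tau$. We may assume that the machine clears its work tape and resets its heads before halting. Then there is a single halting value $\sigma_{\mathsf{halt}}$, and configurations with this value have no successor.

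\subsection{Oracle Model}\label{sec:model}

Relative to an oracle $O$, the circuits in $\upd$ and $\lossy$ may contain $O$-gates.

A catalytic oracle machine makes a query in one step. The query is the output of a fixed, clocked logspace transducer applied to the input and the current configuration. This includes the models of~\cite{CGMPS25,AD26}, in which a query must be written on the machine's own tapes. Our lower bounds and the inclusion $\SCL\subseteq\FP$ therefore hold in those models too. Only the reverse inclusions $\FP\subseteq\SCL$ and $\Pt\subseteq\CL$ use the extra freedom.

In the black-box setting, a query to $(C,D)$ returns an entire value $C(z)$ or $D(y)$.

\begin{definition}[Black-Box Reduction]\label{def:bb}
A \emph{black-box reduction} from $\lossy$ on $n$ bits to $\upd$ is a deterministic algorithm that adaptively queries $(C,D)$ and calls an $\upd$ solver. In a call, each of the $m$ predictors is a decision tree that queries $(C,D)$. The solver returns a solution of size
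\[k=\lceil \ln(4m)/(2\epsilon^2)\rceil,\]
which exists by Hoeffding's inequality. The reduction must output a solution to $(C,D)$, for every $(C,D)$ and all valid replies of the solver.

The reduction has \emph{cost} $T\geq1$ if $T$ bounds the number of its queries, the number of its calls, and, in each call, $m$, $k$, and the depth of every predictor.
\end{definition}

The definition places no bound on running time or on the dimension $d$.

\section{Predictors Cannot Exploit a Lazy Matching}\label{sec:lazy}

In this section we define the lazy world and prove that a random multiset is unpredictable in it. The oracle construction will use several instances of $\lossy$ at once, so we allow several here.

Let $X_1,Y_1,X_2,Y_2,\dots$ be finitely many disjoint finite sets, each of size at least $N$. We call their elements \emph{points}. The points of $X_j$ and those of $Y_j$ are \emph{opposite} to each other. A \emph{matching} is a set of disjoint pairs of opposite points.

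Functions $C_j:X_j\to Y_j$ and $D_j:Y_j\to X_j$ \emph{extend} a matching if $C_j(x)=y$ and $D_j(y)=x$ for each of its pairs with $x\in X_j$ and $y\in Y_j$. Every matching has an extension. In every extension, every matched $x\in X_j$ satisfies $D_j(C_j(x))=x$.

A \emph{procedure} is a deterministic adaptive algorithm whose queries ask for the partner of a point. An algorithm that queries $C_j$ and $D_j$ is viewed as a procedure in the obvious way.

\begin{definition}[Lazy Execution]
Let $R$ be a table that assigns to each point $p$ an independent, uniformly random opposite point $R(p)$. The \emph{lazy execution} of a procedure from a matching $H$ maintains a matching $M$, initially $H$. It answers a query $p$ as follows.
\begin{enumerate}
\item If $p$ is matched in $M$, return its partner.
\item Otherwise read $R(p)$. If $R(p)$ is matched in $M$, \emph{abort}. If not, add $\{p,R(p)\}$ to $M$ and return $R(p)$.
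\end{enumerate}
\end{definition}

An execution reads each entry of $R$ at most once, and never reads the entry of a point matched in $H$.

We first compare two executions that share the table but not their matchings. They may well discover the same pair, by querying the same point. The next lemma says that this is almost always their only interaction.

\begin{lemma}[Two Executions Are Compatible]\label{lem:two}
Let $H$ have at most $Q$ pairs, and let two procedures make at most $Q$ queries each. Execute each of them lazily from $H$, separately, using the same table $R$. With probability at least $1-24Q^2/N$, neither aborts and the union of their final matchings is a matching.
\end{lemma}

\begin{proof}
Perform the first execution and then the second, exposing each entry of $R$ when it is first read. Call a point \emph{seen} once it is matched in $H$, has been queried, or is the value of an exposed entry. Call this order \emph{unlucky} if some entry, at the moment it is exposed, equals a point that is already seen.

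At most $2Q$ entries are exposed, and at most $6Q$ points are ever seen. A newly exposed entry is uniform on a set of size at least $N$. So this order is unlucky with probability at most $12Q^2/N$. The same bound holds for the opposite order. The executions depend only on $R$, and not on the order in which we perform them. Assume from now on that neither order is unlucky.

Consider the execution that goes first in a given order. Every entry it reads is newly exposed, and every point of its current matching is seen. Hence it does not abort. Each execution goes first in one of the two orders, so neither aborts.

Let $M_1$ and $M_2$ be the final matchings, and suppose that their union is not a matching. Then there are pairs $e_1\in M_1\setminus M_2$ and $e_2\in M_2\setminus M_1$ with a common point. Neither pair is in $H$. So $e_i=\{p_i,R(p_i)\}$, where execution $i$ read the entry of $p_i$. We have $p_1\neq p_2$, since $e_1\neq e_2$. The common point is therefore $R(p_1)$ or $R(p_2)$. By symmetry we may assume $R(p_2)\in e_1$.

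Execution 1 did not read the entry of $p_2$, because otherwise $e_2\in M_1$. So in the order where execution 1 goes first, $R(p_2)$ is exposed during execution 2. At that moment both points of $e_1$ are seen. This order is then unlucky, a contradiction.
\end{proof}

We can now prove the main lemma. The procedure $J_S$ in its statement may interleave arbitrary further queries with the evaluations of the predictors. Section~\ref{sec:oracle} needs this freedom.

\begin{lemma}[Random Multisets Are Unpredictable in the Lazy World]\label{lem:key}
Let $H$ have at most $Q$ pairs. Let $P_1,\dots,P_m$ be predictors over $\zo^d$, given as procedures that make at most $Q$ queries on each input. For every list $S=(s^1,\dots,s^k)$ of strings in $\zo^d$, let $J_S$ be a procedure that makes at most $Q$ queries and, in the course of its run, evaluates $P_i$ on $s^l_{-\ind_i}$ for all $i\in[m]$ and $l\in[k]$.

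Choose $S$ uniformly and independently of $R$, and execute $J_S$ lazily from $H$. With probability at least
\[1-me^{-2\epsilon^2k}-\frac{24\,mk\,Q^2}{N},\]
the execution does not abort, and in it every $P_i$ succeeds on fewer than $(1/2+\epsilon)k$ of the strings.
\end{lemma}

\begin{proof}
For $w\in\zo^{d-1}$, let $\widehat P_i(w)$ be the output of $P_i$ on $w$ when it is executed lazily from $H$ on its own. Set $\widehat P_i(w)=0$ if that execution aborts.

First fix $R$. Each $\widehat P_i$ is now a function of $w$ alone, so it succeeds on exactly half of $\zo^d$. The strings $s^l$ are independent and uniform. By Hoeffding's inequality and a union bound, except with probability $me^{-2\epsilon^2k}$, every $\widehat P_i$ succeeds on fewer than $(1/2+\epsilon)k$ of them.

Next fix $S$ instead. For each pair $(i,l)$, apply Lemma~\ref{lem:two} to the procedure $J_S$ and the procedure that runs $P_i$ on $s^l_{-\ind_i}$. Except with probability $24mkQ^2/N$, its conclusion holds for all $mk$ pairs. In particular, $J_S$ does not abort.

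Suppose this is so, and fix $(i,l)$. The evaluation of $P_i$ inside $J_S$ and the evaluation on its own both receive their answers from one matching, namely the union. By induction on the number of queries made so far, they ask the same queries and receive the same answers. So the value computed inside $J_S$ is $\widehat P_i(s^l_{-\ind_i})$. Adding the two failure probabilities proves the lemma.
\end{proof}

\section{$\lossy$ Does Not Reduce to $\upd$}\label{sec:bb}

We play against a reduction while maintaining a matching. Lemma~\ref{lem:key} lets us answer each call to the solver with a multiset whose validity is witnessed by the matching. That multiset then stays valid however the matching is extended.

\begin{theorem}\label{thm:bb}
Every black-box reduction from $\lossy$ on $n$ bits to $\upd$ has cost $T>2^{n/10-1}$.
\end{theorem}

\begin{proof}
Suppose that $T\leq 2^{n/10-1}$. Let $X=\zo^n$, $Y=\zo^{n-1}$, $N=2^{n-1}$ and $Q=3T^4$. Note that $Q<N$. We maintain a matching $H$ between $X$ and $Y$, initially empty. It will never have more than $T+T^4+1\leq Q$ pairs.

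When the reduction queries a point, we return its partner. If it has none, we first match it to any unmatched opposite point.

When the reduction calls the solver, let $J_S$ evaluate every predictor on every string of $S$. This takes at most $T^3$ queries. The failure probability in Lemma~\ref{lem:key} is at most
\[\frac14+\frac{24\,T^2\cdot 9T^8}{2^{n-1}}\ \leq\ \frac14+\frac{216}{512}\ <\ 1.\]
So its conclusion holds for some $S$ and $R$. We return this $S$ and replace $H$ by the final matching of $J_S$, which has at most $T^3$ new pairs. Every query made by a predictor on a string of $S$ is answered by the new $H$. Hence $S$ is a valid reply for every $(C,D)$ that extends $H$.

The interaction is at all times a legal run of the reduction, on any extension of the current matching. It therefore obeys the cost bounds and ends with some output $z$. We match $z$ if it is not yet matched, and let $(C,D)$ be any extension. All our answers were correct for $(C,D)$, but $D(C(z))=z$. This contradicts the correctness of the reduction.
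\end{proof}

\section{Lower Bounds for Catalytic Algorithms}\label{sec:cat}

\subsection{Catalytic Computation Reduces to $\upd$ in a Black-Box Way}

We need a reduction from catalytic computation to $\upd$ that uses the machine only through its successor function. As in~\cite{AD26}, we route flow along the hypercube of tape contents, and let the predictors guess the direction of the flow.

\begin{lemma}[Adapted from~\cite{CLMP25,AD26}]\label{lem:cat}
Fix a catalytic machine, an input, and an oracle with which the machine always restores its tape. There is an $\upd$ instance over $\zo^c$ with $m=1/\epsilon\leq 4W^3$ that has the following properties.
\begin{enumerate}
\item Each predictor runs in time polynomial in $W$, using $O(W^4)$ evaluations of the successor function of the machine. Its program does not depend on the oracle.
\item Every solution contains a tape on which the machine halts within $W$ steps.
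\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\zo^c$, the configurations from which the machine reaches $(\tau,\sigma_{\mathsf{halt}})$ form a tree rooted at that configuration. The trees of different tapes are disjoint, and the tree of $\tau$ contains the starting configuration for $\tau$. Let $B(\tau)$ consist of the first $W+1$ nodes of this tree in breadth-first order, with children ordered lexicographically. If the tree is smaller, let $B(\tau)$ be all of it. When $|B(\tau)|\leq W$, the machine halts on $\tau$ within $W$ steps.

For every $\tau$ and every $\gamma\in B(\tau)$, send one unit of flow along the sequence of catalytic tapes in the computation from $\gamma$. This is a walk in the hypercube that ends at $\tau$. Let $\phi(v,i)$ be the net flow from $v^{\oplus i}$ to $v$, so that $\phi(v^{\oplus i},i)=-\phi(v,i)$. There are $W$ configurations with any given tape, and each carries at most $W+1$ units. Hence $|\phi(v,i)|\leq F$, where $F=W(W+1)$.

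Exactly $|B(v)|$ units end at $v$, and at most $W$ units start there. Therefore
\begin{equation}\label{eq:div}
\sum_{i=1}^c\phi(v,i)\ \geq\ |B(v)|-W.
\end{equation}

To compute $\phi(v,i)$, consider each of the $2W$ configurations $\gamma$ whose tape is $v$ or $v^{\oplus i}$. Run the machine from $\gamma$ for $W$ steps. If it does not halt, then $\gamma$ carries no flow. If it halts with tape $\tau$, compute $B(\tau)$ and count its elements in the subtree of $\gamma$. The children of a node are found by trying $(c+1)W$ candidates. In total this takes $O(cW^3)=O(W^4)$ evaluations of the successor function.

For $i\in[c]$ and $t\in[2F]$, define a predictor $P_{i,t}$ at index $i$. On input $w$, it inserts a $1$ into position $i$ of $w$ to obtain $v$, and outputs $1$ if and only if $t\leq F+\phi(v,i)$. By antisymmetry, for every $v\in\zo^c$, exactly $F+\phi(v,i)$ of the predictors $P_{i,1},\dots,P_{i,2F}$ succeed on $v$. So the fraction of all $m=2Fc$ predictors that succeed on $v$ is
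\[\frac12+\frac1m\sum_{i=1}^c\phi(v,i).\]

Set $\epsilon=1/m$. By averaging, every solution contains some $v$ for which this fraction is below $1/2+1/m$. The sum in~\eqref{eq:div} is an integer, so it is at most $0$ for this $v$. Hence $|B(v)|\leq W$.
\end{proof}

\subsection{Lower Bounds for $\lossy$ and for In-Place Permutations}

\begin{theorem}\label{thm:catlb}
Suppose that a catalytic machine solves $\lossy$ on $n$ bits for every $(C,D)$. Suppose also that each step is determined by the current configuration and at most $q\geq1$ adaptive queries to $(C,D)$. Then $qW^8=\Omega(2^{n/10})$. In particular, if $q$ is polynomial in $n$, then $s+\log c=\Omega(n)$.
\end{theorem}

\begin{proof}
Call the solver on the instance of Lemma~\ref{lem:cat}. It returns $k=O(W^7)$ tapes. Run the machine for $W$ steps on each of them, and return the output of a run that halts. This is a black-box reduction of cost $O(qW^8)$, so Theorem~\ref{thm:bb} gives the first claim. The second follows from $\log W=O(s+\log c+\log n)$.
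\end{proof}

For the next statement, a machine applies $\pi$ \emph{in place} if it has an additional read-write register, replaces the content $z$ of that register by $\pi(z)$, and restores its catalytic tape. The register counts as part of the configuration when a query is formed.

\begin{corollary}\label{cor:inplace}
Suppose that a catalytic oracle machine applies $\pi$ in place for every involution $\pi$ of $\zo^{n+1}$. Then $s+\log c=\Omega(n)$. The same therefore holds for arbitrary permutations with oracles for $\pi$ and $\pi^{-1}$.
\end{corollary}

\begin{proof}
Given $(C,D)$, let $\pi$ exchange $0\circ z$ with $1\circ C(z)\circ 0$ whenever $D(C(z))=z$, and let it fix every other string. This is an involution, since $C$ is injective on such $z$. Each value of $\pi$ is determined by two queries to $(C,D)$. In particular, $\pi(1\circ y\circ0)=0\circ D(y)$ if and only if $C(D(y))=y$.

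We solve $\lossy$ as follows. The catalytic tape holds strings $z_1,\dots,z_n\in\zo^n$, followed by $c$ bits for the in-place machine. If some $z_i$ is a solution, output it. Otherwise apply $\pi$ in place to each $0\circ z_i$ in turn, keeping the leading bit on the work tape. That bit always becomes $1$, so it need not be remembered.

Each of the $n$ blocks now ends in $0$. Use these $n$ bits as a counter to search $\zo^n$ for a solution, and output it. Finally, reset the counter and apply $\pi$ to each block again, this time with leading bit $1$. This restores the tape.

The algorithm uses $O(s+\log c+\log n)$ work space, $n^2+c$ catalytic space, and at most two queries per step. Theorem~\ref{thm:catlb} gives the bound.
\end{proof}

\section{An Oracle with $\CL=\Pt$ and $\ZPP=\EXP$}\label{sec:oracle}

\begin{theorem}\label{thm:oracle}
There is an oracle $O$ relative to which all of the following hold.
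\begin{enumerate}
\item $\upd\in\FP$, for predictors that are arbitrary circuits with $O$-gates.
\item $\SCL=\FP$ and $\CL=\Pt$.
\item $\LOSSY=\ZPP=\EXP$.
\end{enumerate}
In particular, relative to $O$, $\lossy$ is not in $\SCL$ and does not reduce in polynomial time to $\upd$.
\end{theorem}

We first describe the layout of $O$. We then construct it in stages, and finally verify the three items.

\subsection{The Layout of the Oracle}

Let $K$ be the set of triples $\langle M,x,t\rangle$, with $t$ in binary, such that the machine $M$ with oracle $O$ accepts $x$ within $t$ steps. This language is complete for $\EXP^O$. Simulating it on an input of length $n$ takes at most $2^n$ queries, each of length at most $2^n$.

We encode circuits and $\upd$ instances by strings of length at least $2$. An encoding is at least as long as its total number of gates, and as the fan-in of any gate. So an instance $I$ of length $L$ has $m$, $d$ and $1/\epsilon$ at most $L$. We write $m_I$ for its number of predictors, and set $k_I=2L^3$.

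For $j\geq1$, \emph{level} $j$ consists of $X_j=\zo^{10j+10}$ and $Y_j=\zo^{10j+9}$. The oracle has four parts, distinguished by tags. Strings of any other form are not in $O$.

\begin{enumerate}
\item \textbf{Codes.} The queries $(\mathtt C,z,i)$ and $(\mathtt D,y,i)$ return the $i$th bits of $C_j(z)$ and $D_j(y)$, for functions $C_j:X_j\to Y_j$ and $D_j:Y_j\to X_j$.
\item \textbf{Answers.} For $|w|=j$ and $z\in X_j$, the query $(\mathtt E,w,z)$ returns $K(w)$ if $D_j(C_j(z))\neq z$, and $0$ otherwise.
\item \textbf{Solutions.} For an instance $I$, the query $(\mathtt A,I,i,1^{|I|^7})$ returns the $i$th bit of a list $A(I)$ of $k_I$ strings that solves $I$ relative to $O$.
\item \textbf{Evaluation.} For an oracle circuit $G$ with no inputs, the query $(\mathtt V,G,1^{|G|^7})$ returns the value of $G$ relative to $O$.
\end{enumerate}

Parts 2 and 3 refer to $O$ in ways that are not obviously consistent. The construction below shows that they can be satisfied together.

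\subsection{The Construction}

We proceed in stages $n=1,2,\dots$. At the start of stage $n$, the levels $j<n$ are \emph{closed}: parts 1 and 2 are completely defined on them. The levels $j\geq n$ are \emph{open}, and we have a finite matching on them. Finitely many lists $A(I)$ have been fixed.

\paragraph{Stage $n$.}
Draw a fresh table $R$ for the open levels, and an independent uniform list $A(I)$ for each instance whose list is not yet fixed. Only finitely many levels and instances can be reached in one stage. Simulate $K$ on all inputs of length $n$, one after another, in a single lazy execution from the current matching. Answer oracle queries by the following rules.

\begin{enumerate}
\item A query of part 1 or 2 on a closed level is answered by its defined value.
\item A query to $C_j(z)$ or $D_j(y)$ on an open level is answered by asking for the partner of $z$ or $y$.
\item For a query $(\mathtt E,w,z)$ on an open level, ask for the partner of $z$ and answer $0$.
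\item For an evaluation query, evaluate $G$, answering its oracle gates by these same rules.
\item A query to $A(I)$ is answered from the list $A(I)$. If this is the first access to $I$ in the whole construction, we \emph{check} $I$ before answering. This means evaluating every predictor of $I$ on every string of $A(I)$, with oracle gates answered by these same rules.
\end{enumerate}

Rules 4 and 5 recurse only on strictly shorter queries, so they terminate. A check \emph{passes} if every predictor succeeds on fewer than $(1/2+\epsilon)k_I$ of the strings.

Define the \emph{work} done on a query as the number of partner queries it causes, plus the sum of $m_Ik_I$ over all instances $I$ whose checks it starts.

\begin{claim}\label{claim:work}
The work done on a query is at most its length.
\end{claim}

\begin{proof}
We use induction on the length. Rules 1--3 do at most one unit of work. An evaluation query with $|G|=L$ causes at most $L$ queries of length at most $L$, and so at most $L^2$ work. Checking an instance of length $L$ contributes $m_Ik_I\leq2L^4$, and causes at most $k_IL=2L^4$ queries of length at most $L$. Its work is thus at most $2L^4+2L^5$, which is at most $L^7$ since $L\geq2$. In both cases the query has length at least $L^7$.
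\end{proof}

Stage $n$ therefore does at most $2^{3n}$ work. Put
\[Q=2^{3n+1},\qquad N=2^{10n+9}.\]
Stages $1,\dots,n$ together do at most $Q$ work, so the matching has at most $Q$ pairs throughout stage $n$. Both sides of every open level have size at least $N$.

\begin{lemma}\label{lem:stage}
With positive probability, stage $n$ does not abort and every check performed in it passes.
\end{lemma}

\begin{proof}
Once the lists are fixed, the whole stage is a procedure with at most $Q$ partner queries. By Lemma~\ref{lem:two}, it aborts with probability at most $24Q^2/N$.

Fix an instance $I$ of length $L$ whose list was not fixed in an earlier stage. Consider any history of the stage that ends at the moment when $I$ is first accessed, and let $H$ be the matching at that moment. Condition on this history, and also on all lists $A(I')$ with $I'\neq I$. The list $A(I)$ has not been read. Every entry of $R$ that has been read belongs to a point matched in $H$. So $A(I)$ and the entries of the unmatched points are still independent and uniform.

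View each predictor of $I$ as a procedure, which answers its oracle gates by rules 1--5 but omits all checks. Its queries have length at most $L$, so it reads $A(I')$ only for $|I'|<L$. Under our conditioning it is therefore a fixed procedure that does not depend on $A(I)$. By the calculation in Claim~\ref{claim:work}, it makes at most $Q$ partner queries.

For $S=A(I)$, let $J_S$ be the check of $I$, including all the checks nested inside it. This procedure makes at most $Q$ partner queries and evaluates every predictor on every string of $S$. Lemma~\ref{lem:key} applies. Since $\epsilon\geq1/L$ and $k_I=2L^3$, the conditional probability that the check of $I$ aborts or fails is at most
\[Le^{-4L}+\frac{24\,m_Ik_I\,Q^2}{N}.\]

Let $p_I$ be the probability that $I$ is first accessed during this stage. The sum of $m_Ik_I$ over the instances first accessed in the stage is always at most $Q$. Hence $\sum_Ip_Im_Ik_I\leq Q$. There are at most $2^L$ instances of length $L$. The probability that the stage aborts or some check fails is therefore at most
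\[\frac{24Q^2}{N}+\sum_{L\geq2}2^LLe^{-4L}+\frac{24Q^3}{N}\ \leq\ \frac1{100}+\frac{48}{2^{n+6}}\ <\ 1.\qedhere\]
\end{proof}

\paragraph{Closing Level $n$.}
Choose an outcome as in Lemma~\ref{lem:stage}. Keep its matching and the lists that it accessed, and discard all other randomness. Let $(C_n,D_n)$ be any extension of the matching on level $n$. Define part 2 on level $n$ as in the layout, using the values of $K$ that were obtained in this stage. Level $n$ is now closed, and its pairs are dropped from the matching.

\subsection{Correctness}

Every level is eventually closed. Every list $A(I)$ is eventually fixed, because every string is queried by the simulation of $K$ on some input. Part 4 is then defined by recursion on the length of the query. This defines $O$.

\begin{claim}\label{claim:consistent}
Every answer given during the construction agrees with $O$.
\end{claim}

\begin{proof}
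Closed levels and fixed lists never change, which covers rules 1 and 5. A pair stays in the matching until its level is closed, and the functions chosen then extend it. This covers rule 2. Under rule 3 the point $z$ is matched, so $D_j(C_j(z))=z$, and the final value of $(\mathtt E,w,z)$ is indeed $0$. Rule 4 follows by induction on the length of the query.
\end{proof}

It follows that the simulations computed the true values of $K$ relative to $O$. Likewise, the checks computed the true values of the predictors, and every check passed. So $O$ has the layout described above.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For item 1, a polynomial-time machine reads $A(I)$ bit by bit.

For item 2, take a catalytic logspace machine and an input. Then $W$ is polynomial, and the successor function is computable in polynomial time with oracle $O$. So the instance of Lemma~\ref{lem:cat} can be written down in polynomial time, with circuits containing $O$-gates as its predictors. Solve it using item 1, and run the machine for $W$ steps on each tape in the solution. Some run halts, and its output is correct. This gives $\SCL\subseteq\FP$ and $\CL\subseteq\Pt$.

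Conversely, consider a polynomial-time oracle computation. Each bit of its output, and of the length of its output, is the value of an oracle circuit that can be constructed from the input in logspace. One evaluation query returns that bit. This gives $\FP\subseteq\SCL$ and $\Pt\subseteq\CL$.

For item 3, we have $\LOSSY\subseteq\ZPP\subseteq\EXP$ relative to every oracle. To decide whether $w\in K$, let $j=|w|$ and form the $\lossy$ instance $(C_j,D_j)$ from oracle gates. For \emph{every} solution $z$, the query $(\mathtt E,w,z)$ returns $K(w)$. So $K\in\LOSSY$, and hence $\EXP\subseteq\LOSSY$.

Finally, the time hierarchy theorem relativizes, so $\Pt\neq\EXP$ and thus $\lossy\notin\FP$. Items 1 and 2 now give the last sentence of the theorem.
\end{proof}

\section{Artificial Intelligence Disclosure}

The proofs and text of this paper were produced by an AI system.

\end{document}
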